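# One checksum rule for infinite hat guessing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prisoners stand in an infinite line and guess their hat colours in order. Hegedűs and Kovács proved that the prisoners can guarantee a unique play with at most one error in two settings: on a backwards well-ordered set of reals when they see only forwards, and on any set of reals when they see all other hats. We prove both theorems from one rule and two short lemmas, for any set of colours and without assuming that the line embeds in the reals. In a separate final section we show that, with suitable representatives, the same rule works on every linear order. This proves their conjecture.

## 1. Introduction

We work in ZFC. Let $S$ be a nonempty linearly ordered set of prisoners and $C$ a set of at least two colours. A *word* is an element of $C^S$. The hats form a word $c$ and the guesses form a word $g$. An *error* is a prisoner $t$ with $g_t\ne c_t$.

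In the *one-way game*, each prisoner hears all earlier guesses and sees all later hats. In the *full-visibility game*, he also sees all earlier hats. A *strategy* prescribes a guess for each prisoner and each conceivable view. A *play* for $c$ is a word $g$ in which every $g_t$ is the guess prescribed for the view that $c$ and $g$ give to $t$.

If $S$ is not well-ordered, plays need not exist or be unique. Following Hegedűs and Kovács [3], we therefore call a strategy *winning* if **every $c$ has exactly one play, and this play has at most one error**. Zero errors cannot be guaranteed, since error-free plays for two hat words differing only at $t$ would give $t$ the same view.

### Previous results

The one-way game on $\mathbb N$ is treated by Hardin and Taylor [2]. Glivický [1] solved it for all well-ordered $S$ and all $C$. His construction also solves the full-visibility game when $S$ has a first element. The two main theorems of [3] give winning strategies

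- in the one-way game, for backwards well-ordered $S\subseteq\mathbb R$ and two colours [3, Theorem 1.6];
- in the full-visibility game, for all $S\subseteq\mathbb R$ and all $C$ [3, Theorem 1.8].

Here *backwards well-ordered* means that every nonempty subset has a greatest element. An extension of the first theorem to more colours is indicated in [3, Remark 3.9]. The proofs in [3] are the only earlier proofs of these theorems that I know.

### What is new

The main contribution is a short common proof of both theorems, in the following more general form.

**Theorem 1.** *For every colour set $C$ there is a winning strategy*

*(a) in the one-way game on any backwards well-ordered $S$;*

*(b) in the full-visibility game on any linear order $S$.*

The difficulty lies in orders with no first element. There, the strategies of [3] use the position of a signalling prisoner to encode an entire finite set of prisoners.

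For (a), the proof in [3] uses an injection from the finite subsets of $S$ into $S$, a decomposition of $S$ into blocks, two alternating roles with different rules, and a consistency test on signals. For (b), it uses a different strategy, built from an initial segment of minimal cardinality and two injections with disjoint images.

In our rule the signaller's position encodes **one bit**, and a checksum does the rest. None of the constructions just listed is needed. Uniqueness in (a) comes from a local fact valid on every linear order: a play cannot have four consecutive errors. Section 2 contains the whole proof.

Several ingredients are borrowed. Representatives modulo finite differences go back to Gabay and O'Connor (see [2]), and checksums are classical. From [3] we keep the ideas of signalling before all visible deviations, speaking up when a signal is overdue, and comparing the checksums of two prisoners. The fallback clause in (b), with its first-difference argument, is also from [3].

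Section 3, which is not needed for Theorem 1, takes the same rule further.

**Theorem 2.** *The one-way game has a winning strategy for every linear order $S$ and every colour set $C$.*

For $S\subseteq\mathbb R$ this is Conjecture 1.7 of [3]. The closing declaration of [3] announces a forthcoming solution for subsets of $\mathbb R$, generated by GPT-6 Astra. I have not seen that proof and claim no priority for the announced result.

## 2. Proof of Theorem 1

### Preparation

Give $C$ the structure of an abelian group: a cyclic group if $C$ is finite, and a direct sum of $|C|$ copies of $\mathbb Z/2$ otherwise. Fix a nonzero element and call it $1$. For a finitely supported word $d$, let $\Sigma d$ be the sum of its entries.

Write $x\sim y$ if the words $x,y$ differ in finitely many places. Choose a *representative* of each class.

Give each prisoner $t$ a *label* $\ell(t)\in\{0,1\}\subseteq C$. If $S$ has a first element, let all labels be $0$. Otherwise, arrange that both labels occur before every prisoner. To do this, take a strictly decreasing sequence with no lower bound in $S$, label its odd-indexed terms $1$, and label everyone else $0$. (For $S\subseteq\mathbb R$ an ordinary sequence suffices. In general it may be transfinite.)

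If $S$ has no first element, we can then choose for each finitely supported word $d$ a prisoner $h(d)$ such that

$$
h(d)\text{ precedes every point of the support of }d,\qquad \ell(h(d))\ne\Sigma d. \tag{1}
$$

The map $h$ need not be injective.

Let $\langle g,c\rangle^t$ be the word equal to $g$ at positions $\le t$ and to $c$ at positions $>t$. We abbreviate it to $M^t$. For $s<t$, the words $M^s$ and $M^t$ differ exactly at the errors in $(s,t]$.

### The rule

Prisoner $t$ knows $M^t$ except at $t$, so he knows its representative $r$. His *record* is the finitely supported word $d$ that equals $M^t-r$ off $t$ and is $0$ at $t$. His *leader* $f$ is

- the first element of $S$, if there is one;
- otherwise, the first $u<t$ with $g_u\ne r_u$, if there are any such $u$ (there are only finitely many);
- otherwise, $h(d)$.

He guesses

$$
g_t=\begin{cases} r_t & \text{if } t<f,\\ r_t+\ell(f)-\Sigma d & \text{if } t\ge f.\end{cases} \tag{2}
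$$

In other words, if $t\ge f$ he makes the unique guess for which

$$
\Sigma(M^t-r)=\ell(f). \tag{3}
$$

The next two lemmas hold on every linear order and for any choice of representatives.

**Lemma 3.** *Every hat word $c$ has a play with at most one error.*

*Proof.* Let $r$ be the representative of $c$ and put $a=c-r$. Let $f$ be the first element of $S$ if there is one, and $f=h(a)$ otherwise. Obtain $g$ from $c$ by adding $\ell(f)-\Sigma a$ at position $f$. With these guesses, every prisoner uses the representative $r$.

Every prisoner also has leader $f$. This is clear if $S$ has a first element. Otherwise, (1) shows that $a$ vanishes up to and including $f$, and that $f$ is the first position where $g$ differs from $r$. So each $t>f$ has leader $f$, and each $t\le f$ has record $a$ and leader $h(a)=f$.

For $t<f$ we have $g_t=c_t=r_t$. For $t\ge f$ we have $M^t=g$, so (3) holds. Thus $g$ is a play. ∎

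**Lemma 4.** *No play has four consecutive errors, that is, errors $t_1<t_2<t_3<t_4$ with no other error in $[t_1,t_4]$.*

*Proof.* Suppose a play has such errors. The words $M^t$ with $t_1\le t\le t_4$ are equivalent, so they have a common representative $r$.

We claim that $t_3$ and $t_4$ have the same leader $f<t_3$. This is clear if $S$ has a first element. Otherwise it suffices to find $u\le t_2$ with $g_u\ne r_u$, because both prisoners then take the first such $u$ as leader.

Suppose there is no such $u$. Then $d=M^{t_1}-r$ vanishes before $t_2$, and $d_{t_2}=c_{t_2}-g_{t_2}\ne0$. Hence $h(d)<t_2$, and the prisoner

$$u=\max\{t_1,h(d)\}$$

lies in $[t_1,t_2)$. Since $M^u=M^{t_1}$, his record is $d$ and his leader is $h(d)\le u$. By (1) and (2), he guesses $g_u\ne r_u$. This contradiction proves the claim.

Now (3) gives $\Sigma(M^{t_3}-r)=\ell(f)=\Sigma(M^{t_4}-r)$. This is impossible, since $M^{t_3}$ and $M^{t_4}$ differ in exactly one place. ∎

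### Conclusion

In either game, two plays for the same hats that both have finitely many errors are equal. Otherwise they would have a first difference, and that prisoner would make two different guesses from the same view. So it suffices to have a play with at most one error and to show that all plays have finitely many errors.

**(a)** Use the rule above. Lemma 3 gives a play with at most one error. If some play had infinitely many errors, its four greatest errors would be consecutive, contrary to Lemma 4.

**(b)** Each prisoner now knows the representative $R$ of $c$, and he knows which earlier guesses were wrong. Add one clause to the rule: a prisoner $t$ who has heard at least two errors guesses $R_t$ instead.

The play of Lemma 3 never triggers this clause, so it is still a play. In any play, at most two erring prisoners have heard fewer than two errors. All other errors lie in the finite set $\{t:c_t\ne R_t\}$.

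This proves Theorem 1. ∎

## 3. Arbitrary linear orders

We now prove Theorem 2. We keep rule (2) and change only the choice of representatives.

First, **if a play has infinitely many errors, then its error set contains a copy of the order $\mathbb Q$.** To see this, put two errors in the same block if only finitely many errors lie between them. By Lemma 4, each block has at most three elements. So there are infinitely many blocks, and between any two lies a third. Choosing one error from each block gives an infinite dense order, which contains a copy of $\mathbb Q$.

In particular, if $S$ contains no copy of $\mathbb Q$, the rule wins with arbitrary representatives. In general, it remains to choose them so that no play errs on a copy of $\mathbb Q$.

We use a known lemma of Komjáth [4], whose method goes back to Miller [5], and include its proof.

**Lemma 5.** *Let $\mathcal A$ be a family of countable sets, any two of which share at most two points. Then its members can be made pairwise disjoint by deleting finitely many points from each.*

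*Proof.* It suffices to well-order $\mathcal A$ so that each member meets the union of its predecessors in a finite set. We use induction on $\kappa=|\mathcal A|$. If $\kappa$ is countable, any ordering of type at most $\omega$ works.

Otherwise, write $\mathcal A=\{A_\xi:\xi<\kappa\}$. Call $\mathcal B\subseteq\mathcal A$ *closed* if it contains every member of $\mathcal A$ with at least three points in $\bigcup\mathcal B$. For $\alpha<\kappa$, let $\mathcal B_\alpha$ be the least closed family containing $\{A_\xi:\xi<\alpha\}$. Three points lie in at most one member, so $|\mathcal B_\alpha|\le|\alpha|+\aleph_0<\kappa$.

These families increase, start with $\mathcal B_0=\emptyset$, and are continuous at limit ordinals. Hence the layers $\mathcal B_{\alpha+1}\setminus\mathcal B_\alpha$ partition $\mathcal A$. Order each layer by the induction hypothesis and concatenate the layers. This works because a member of layer $\alpha$ has at most two points in $\bigcup\mathcal B_\alpha$. ∎

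A *thread* is a triple $(g,c,T)$, where $g,c$ are any words and $T\subseteq S$ is a copy of $\mathbb Q$ at every point of which they differ. Its *trace* is the countable set of equivalence classes of the words $\langle g,c\rangle^t$ with $t\in T$. Distinct points of $T$ give distinct classes, because infinitely many points of $T$ lie between them.

By an *interval* of $T$ we mean an infinite convex subset of $T$. It *avoids* a point of $S$ if it lies strictly on one side of that point. Every interval has a subinterval avoiding any given finite set of points.

**Lemma 6.** *Suppose the traces of threads $(g,c,T)$ and $(g',c',U)$ share three classes. Write $M^u=\langle g,c\rangle^u$ and $N^u=\langle g',c'\rangle^u$ for $u\in S$. Then there are an interval $J$ of $U$ and a finitely supported word $z$ such that $M^u=N^u+z$ for all $u\in J$.*

*Proof.* Take $u_1<u_2<u_3$ in $U$ and distinct $t_1,t_2,t_3\in T$ with $M^{t_i}\sim N^{u_i}$. For $i=1,2$, the words $N^{u_i}$ and $N^{u_{i+1}}$ differ at every point of the infinite set $U_i=U\cap(u_i,u_{i+1})$. So $M^{t_i}$ and $M^{t_{i+1}}$ differ at all but finitely many points of $U_i$. Consequently, all but finitely many points of $U_i$ lie strictly between $t_i$ and $t_{i+1}$.

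If $t_1>t_2>t_3$, this gives both $t_2<u_2$ and $u_2<t_2$. Hence $t_i<t_{i+1}$ for some $i\in\{1,2\}$. For $u$ in the interval $U_i\cap(t_i,t_{i+1})$, we have

$$
M^u-N^u=\big\langle\, M^{t_{i+1}}-N^{u_{i+1}},\ M^{t_i}-N^{u_i}\,\big\rangle^u .
$$

Both words inside the brackets are finitely supported. On a subinterval $J$ avoiding their supports, the right-hand side does not depend on $u$. ∎

*Proof of Theorem 2.* By Zorn's lemma, take a maximal family $\mathcal A$ of traces in which any two share at most two classes. By maximality, every trace shares at least three classes with some member of $\mathcal A$. Using Lemma 5, mark finitely many classes in each member as *discarded*, so that the remaining parts are pairwise disjoint.

For each member of $\mathcal A$, fix a thread $(g',c',U)$ with that trace. Also fix a function $\chi:U\to\{0,1\}$ that takes both values on every interval. Let $e^u$ be the word with entry $\chi(u)$ at $u$ and $0$ elsewhere. Whenever $u\in U$ and the class of $N^u=\langle g',c'\rangle^u$ was not discarded from this member, choose

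$$N^u-e^u$$

as the representative of that class. By disjointness, no class receives two representatives. Choose all other representatives arbitrarily.

Suppose a play $g$ for some $c$ has infinitely many errors. Then it errs on a copy $T$ of $\mathbb Q$, so $(g,c,T)$ is a thread. Its trace shares three classes with the trace of one of our fixed threads $(g',c',U)$. Take $J$ and $z$ from Lemma 6. Shrink $J$ so that it avoids

- the finitely many $u\in U$ whose classes were discarded;
- the support of $z$;
- the point $h(z)$, if $S$ has no first element.

A prisoner $u\in J$ uses the representative $r^u=N^u-e^u$, so

$$M^u-r^u=z+e^u.$$

Since $z_u=0$, his record is $z$, and $g_u-r^u_u=\chi(u)$.

Thus all prisoners in $J$ have the same record. By the choice of $J$, they also have the same leader and fall under the same case of (2). So $g_u-r^u_u$ is constant on $J$. But $\chi$ is not constant on $J$, a contradiction.

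Every play therefore has finitely many errors. By the first-difference argument of Section 2, the play given by Lemma 3 is the only one. ∎

## References

[1] P. Glivický, *A note on the problem of prisoners and hats*, arXiv:1801.01184 (2018).

[2] C. S. Hardin and A. D. Taylor, *The Mathematics of Coordinated Inference: A Study of Generalized Hat Problems*, Springer, 2013.

[3] D. Hegedűs and B. Kovács, *When Strategies Do Not Determine Play: Infinite Hat-Guessing Games on Subsets of the Reals*, arXiv:2611.11623 (2026).

[4] P. Komjáth, *Families close to disjoint ones*, Acta Math. Hungar. 43 (1984), 199–207.

[5] E. W. Miller, *On a property of families of sets*, C. R. Soc. Sci. Varsovie 30 (1937), 31–38.
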